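\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ric{{\mathrm{Ric}}}
\def\RRR{{\mathrm R}}
\def\Vol{{\mathrm{Vol}}}
\def\cyl{{\mathrm{cyl}}}
\def\eps{\varepsilon}

\title[Hamilton's Theorem and the Ricci--Bourguignon Flow]{Hamilton's Convergence Theorem and the Ricci--Bourguignon Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among the flows $\partial_t g=-2(\Ric-\rho\RRR g)$ with $\rho\leq 1/4$, the Ricci flow is the only one which makes every compact three--manifold of positive Ricci curvature round. For every $\rho<0$, some metric of positive Ricci curvature on $\SS^3$ becomes singular while its volume stays bounded away from zero. For $\rho>0$, long ellipsoids never become round, in any dimension $n\geq 3$. We also construct new shrinking solitons, including non--round ones on $\SS^n$ with positive curvature operator.
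\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, of dimension $n\geq 3$, and let $\rho\in\RR$. A family of metrics $g(t)$ on $M$ solves the Ricci--Bourguignon flow (RB flow) if
\begin{equation}\label{flow}
\partial_t g=-2(\Ric-\rho\RRR g)\,,
\end{equation}
where $\RRR$ is the scalar curvature. Three members of this family are classical:
\begin{itemize}
\item $\rho=0$ gives the Ricci flow,
\item $\rho=\frac{1}{2(n-1)}$ gives the Schouten flow,
\item the limit $\rho\to-\infty$ formally gives the Yamabe flow, after a change of time.
\end{itemize}

The family goes back to Bourguignon~\cite[Question~3.24]{Bou}. Catino, Cremaschi, Djadli, Mantegazza and Mazzieri~\cite{RB} proved short time existence and uniqueness for $\rho<\frac{1}{2(n-1)}$, and Catino and Mantegazza~\cite{CMan} recently did the same for the Schouten flow. The next question is whether these flows can do what the Ricci flow does, beginning with its first success.

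We say that a maximal solution $g(t)$, $t\in[0,T)$, \emph{becomes round} if its sectional curvature is positive for $t$ near $T$, and the ratio between the maximum and the minimum of the sectional curvature on $M$ tends to $1$ as $t\to T$. Hamilton~\cite{H1} proved that every compact three--manifold of positive Ricci curvature becomes round under the Ricci flow. In higher dimension the same holds if the curvature operator is positive, by the work of Hamilton~\cite{H2} and B\"ohm and Wilking~\cite{BW}. There were reasons to expect Hamilton's theorem to extend to other values of $\rho$. In dimension three the normalized Yamabe flow always converges~\cite{Br}, and it is stated in~\cite[Section~4]{RB} that the RB flow preserves the relevant curvature conditions. We show that it extends to none of them.

\begin{teo}\label{main}
Let $\rho\leq 1/4$. Every metric of positive Ricci curvature on $\SS^3$ becomes round under the RB flow if and only if $\rho=0$.
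\end{teo}

The ``if'' part is Hamilton's theorem. The ``only if'' part follows from Theorems~\ref{positive} and~\ref{negative}, as the two signs of $\rho$ require different mechanisms.

In Section~\ref{secloss} we observe that nonnegative curvature is in fact not preserved when $\rho\neq0$, which corrects some statements of~\cite{RB}. By itself, this says nothing about the final shape of a solution.

In Section~\ref{secrot} we treat $0<\rho\leq\frac1{2(n-1)}$, in every dimension. We find a preserved inequality which keeps long ellipsoids away from the round sphere. Hence the theorems of~\cite{H2,BW} also fail for all these flows.

In Section~\ref{secvol} we show that, when $\RRR\geq0$, a roughly Euclidean ball of radius $r$ keeps the volume from vanishing for a time of order $r^2$. This estimate takes the place of Perelman's pseudolocality theorem~\cite{P} in our argument.

In Section~\ref{secneg} we treat $\rho<0$. Under the Ricci flow, the lifetime of a cylinder $\SS^2\times\RR$ depends only on the area of its cross section. Under the RB flow, a slightly non--round cylinder lives strictly longer than the round one with the same area. Positive Ricci curvature forbids a neck between two regions of larger area, but it allows a round region between two non--round ones, and the round region then turns into a neck.

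Finally, in Section~\ref{secsol} we construct shrinking solitons: non--round, positively curved ones on $\SS^n$ for all $\rho\in(0,\frac1{2(n-1)})$ outside an explicit sequence, and complete ones on $\RR\times\SS^{n-1}$ with a negative Ricci eigenvalue for all $\rho<0$. In dimension three neither kind exists for the Ricci flow~\cite{Iv,P,CCZ} or for the Schouten flow~\cite{CMaz}. The compact examples should also be compared with the rigidity of noncompact, nonnegatively curved shrinkers proved by Catino, Mazzieri and Mongodi~\cite{CMM}.

For $\rho<0$, we leave open whether metrics with positive curvature operator become round.

\subsection{Notation and preliminaries}\ \\
Throughout the paper
$$
m=n-1\,,\qquad a=1-2(n-1)\rho\geq0\,.
$$
The symbol $S*S'$ denotes a linear combination of contractions of $S\otimes S'$, and $C$ is a constant which may change from line to line. We use the following facts. Results of~\cite{RB} are numbered as in its arXiv version.
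\begin{itemize}
\item[(F1)] Every metric on $M$ is the initial value of a unique maximal solution of~\eqref{flow}, see~\cite[Theorem~2.1]{RB} for $a>0$ and~\cite[Theorem~1.1]{CMan} for $a=0$. In particular, isometries are preserved.
\item[(F2)] The volume measure satisfies $\partial_t\,dV=-(1-n\rho)\RRR\,dV$ and, by~\cite[Proposition~3.1]{RB},
\begin{equation}\label{evric}
\partial_t\RRR_{ik}=\Delta\RRR_{ik}+2\RRR_{pirk}\RRR^{pr}-2\RRR_{i}^p\RRR_{pk}-(n-2)\rho\nabla_i\nabla_k\RRR-\rho\Delta\RRR\,g_{ik}\,.
\end{equation}
\item[(F3)] The minimum of $\RRR$ is nondecreasing~\cite[Proposition~4.1]{RB}.
\item[(F4)] If $a>0$ and the maximal time $T$ is finite, the curvature is unbounded as $t\to T$~\cite[Theorem~5.7]{RB}.
\end{itemize}
None of them depends on the statements corrected in the next section.

\section{Loss of nonnegative curvature}\label{secloss}

\begin{prop}\label{loss}
Let $\rho\neq0$ and $\rho\leq\frac1{2(n-1)}$. There is a compact $n$--manifold with nonnegative curvature operator whose Ricci tensor has a negative eigenvalue, somewhere, at all small positive times of the RB flow.
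\end{prop}

\begin{proof}
Take the product of a flat torus $T^{n-2}$ with a two--sphere of positive, nonconstant curvature, and let $e$ be a parallel unit vector field on the torus. At $t=0$ we have $\Ric(e,e)=0$, and~\eqref{evric} reduces to $\partial_t\Ric(e,e)=-\rho\Delta\RRR$. Since $\RRR$ is not constant, $\Delta\RRR$ takes both signs.
\end{proof}

\begin{rem}
Thus~\cite[Propositions~4.10 and~4.14\,(i),\,(ii)]{RB} hold only for $\rho=0$. The same is true of the Hamilton--Ivey estimate~\cite[Theorem~4.15]{RB}: applied to $\lambda^{-1}g(\lambda t)$ with $\lambda\to\infty$, it would imply that nonnegative sectional curvature is preserved. The proofs given there use the vectorial maximum principle, which requires a scalar principal symbol. Because of the Hessian of $\RRR$, the symbol in the equation for the curvature is not scalar, although its eigenvalues are positive.
\end{rem}

\section{Rotationally symmetric solutions}\label{secrot}

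\subsection{The evolution equations}\ \\
Consider a metric $g=ds^2+\psi^2g_{\SS^m}$. The planes containing $\partial_s$ and those orthogonal to it have sectional curvatures
$$
K=-\frac{\psi_{ss}}{\psi}\qquad\text{and}\qquad L=\frac{1-\psi_s^2}{\psi^2}\,,
$$
which are the eigenvalues of the curvature operator. We set
$$
v=\psi_s\,,\qquad q=\psi^2K=-\psi v_s\,.
$$
The Ricci eigenvalues are $mK$ and $K+(m-1)L$, so $\RRR=2mK+m(m-1)L$. The radial and the spherical eigenvalues of $\Ric-\rho\RRR g$ are therefore
\begin{equation}\label{eigen}
(m-1+a)K-\tfrac{(m-1)(1-a)}{2}L\qquad\text{and}\qquad aK+\tfrac{(m-1)(1+a)}{2}L\,.
\end{equation}
When $a>0$ we put
\begin{equation}\label{const}
\tau=at\,,\qquad \mu=\frac{(m-1)(1-a)}{2a}\,,\qquad k=m-1+\mu\,,\qquad B=m-1+2\mu=\frac{m-1}{a}\,.
\end{equation}
Notice that $\mu$ has the sign of $\rho$. The eigenvalues~\eqref{eigen} become $a((B+1)K-\mu L)$ and $a(K+kL)$. Hence, with time derivatives taken at a fixed point of the manifold, the RB flow reads
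\begin{equation}\label{rot}
\partial_\tau\log ds=-(B+1)K+\mu L\,,\qquad \partial_\tau\log\psi=-K-kL\,.
\end{equation}

\begin{lemma}\label{evol}
Let $a>0$ and $\Box=\partial_\tau-\partial_s^2-(m-4)\frac v\psi\partial_s$. Away from the poles,
\begin{equation}\label{eqv}
v_\tau=v_{ss}+\big((m-1)L-(m-2)K\big)v
\end{equation}
and, for every smooth function $P$ of one variable,
\begin{align}\label{eqq}
\psi^2\,\Box\big(q-P(v)\big)={}&q^2P''+\big[2q-(m-1)(1-v^2)\big]vP'+2q^2-4(m-2)v^2q\\
&+2(m-1)v^2(1-v^2)+2\mu q(q-1+v^2)\,.\nonumber
\end{align}
Moreover, on $\SS^n$ the inequality $K\leq L$ is preserved.
\end{lemma}

\begin{proof}
By~\eqref{rot}, $[\partial_\tau,\partial_s]=((B+1)K-\mu L)\partial_s$ and $\psi_\tau=v_s-k(1-v^2)/\psi$. Differentiating the latter in $s$ and using $2k=B+m-1$, we get~\eqref{eqv}. We rewrite it as
$$
v_\tau=-\frac{q_s}{\psi}+\frac{V}{\psi^2}\,,\qquad V=(3-m)vq+(m-1)v(1-v^2)\,.
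$$
From $q=-\psi v_s$ we obtain $q_\tau=Bq(K-L)-\psi(v_\tau)_s$, that is,
$$
\psi^2\,\Box q=Bq(q-1+v^2)+2vV+(3-m)q^2+(m-1)(1-3v^2)q\,.
$$
This is~\eqref{eqq} for $P=0$. The general case follows from
$$
\psi^2\,\Box v=\big[(m-1)(1-v^2)-2q\big]v\,,\qquad \Box P(v)=P'\,\Box v-P''q^2/\psi^2\,.
$$
Choosing $P=1-v^2$, we find that $e=q-1+v^2=\psi^2(K-L)$ satisfies
$$
\Box e=\big(2\mu K-4(m-1)v^2/\psi^2\big)e\,.
$$
The coefficient of $e$ is bounded above on compact time intervals and $e$ vanishes at the poles, so $e\leq0$ is preserved by the maximum principle.
\end{proof}

For the Ricci flow, the quantity $e$ and its equation are due to Angenent and Knopf~\cite{AK}.

\subsection{Long ellipsoids}

\begin{teo}\label{positive}
Let $n\geq3$, $0<\rho\leq\frac1{2(n-1)}$ and $0<\eps<1$. If $A$ is large enough, the RB flow starting from the ellipsoid
$$
\big\{x_0^2/A^2+x_1^2+\dots+x_n^2=1\big\}\subset\RR^{n+1}\,,
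$$
which has positive curvature operator, satisfies $L>0$ and $K<\eps L$ on the equator $\{x_0=0\}$ as long as it exists. In particular, it does not become round.
\end{teo}

\begin{proof}
By symmetry $v=0$ on the equator at all times, so there $L>0$ and $K/L=q$. Parametrizing the ellipsoid by $\psi=\cos\phi$, $x_0=A\sin\phi$, we find that initially
\begin{equation}\label{ell}
q=(1-v^2)\big(v^2+A^{-2}(1-v^2)\big)\leq\min\{1-v^2,\,v^2+A^{-2}\}\,.
\end{equation}
We may assume that $\eps$ is small, and we take $A^{-2}<\eps/2$.

If $a=0$, the computation of Lemma~\ref{evol}, started from~\eqref{eigen}, gives $v_t=0$ and $q_t=(m-1)q(K-L)$. On the equator this is $q_t=(m-1)q(q-1)/\psi^2$, so $q$ decreases and we are done.

Let $a>0$, so that $\mu>0$. Set $\Lambda=14+2\mu+8(m-1)/\mu$ and let $P$ be the even solution of
$$
P''=\frac{\mu}{P}-\Lambda\,,\qquad P(0)=\eps\,,\qquad P'(0)=0\,.
$$
Then $P'^2=U(P)$, with $U(p)=2\mu\log(p/\eps)-2\Lambda(p-\eps)$. For small $\eps$ we have $U(p)\geq\mu\log(p/\eps)$ on $[\eps,1]$, since the difference is concave and nonnegative at the endpoints. Hence $P$ increases from $\eps$ to $1$ on some interval $[0,v_1]$. As $U$ is concave and $U(\eps)=0$, for $0<|v|\leq v_1$ we have
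$$
|v|=\int_\eps^{P}\frac{dp}{\sqrt{U(p)}}\leq\frac{2(P-\eps)}{\sqrt{U(P)}}\,.
$$
Using also $\log(P/\eps)\geq1-\eps/P$, we deduce
\begin{equation}\label{Pest}
0\leq vP'\leq2P\,,\qquad v^2\leq\frac{4P^2}{\mu}\,,\qquad v_1^2\leq\frac{4}{\mu\log(1/\eps)}\,.
\end{equation}
For small $\eps$ it follows that $v_1<\min\{1,\sqrt\mu/4\}$, and so $v^2\leq P/2$ on $[-v_1,v_1]$.

We claim that $q<P(v)$ at all points and times where $|v|\leq v_1$. This holds initially by~\eqref{ell}. It also holds where $|v|=v_1$, since there $q\leq1-v^2<1=P$ by Lemma~\ref{evol}. If the claim fails, there is a first time at which $q=P(v)$ at some point with $|v|<v_1$. This point is not a pole, and $\Box(q-P(v))\geq0$ there. On the other hand, \eqref{eqq}, \eqref{Pest} and $P\leq 1$ give
\begin{align*}
\psi^2\,\Box\big(q-P(v)\big)&\leq(\mu P-\Lambda P^2)+6P^2+2(m-1)v^2+2\mu P(P-1+v^2)\\
&\leq-\mu P+\big(14+2\mu+8(m-1)/\mu-\Lambda\big)P^2=-\mu P<0\,.
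\end{align*}
This contradiction proves the claim. On the equator it gives $q<P(0)=\eps$.
\end{proof}

\section{A lower bound for the volume}\label{secvol}

We say that $(M,g)$ \emph{contains an $r$--ball} if there is an embedding $\Phi$ of the Euclidean ball $B_r\subset\RR^n$ into $M$ with $\frac12g_{\RR^n}\leq\Phi^*g\leq2g_{\RR^n}$.

\begin{teo}\label{volume}
There is a constant $c_0=c_0(n,\rho)>0$ with the following property. Let $g(t)$, $t\in[0,T)$, be an RB flow with $\RRR\geq0$ on a compact orientable $n$--manifold. If $(M,g(0))$ contains an $r$--ball, then
$$
\Vol(M,g(t))\geq c_0r^n\qquad\text{for}\quad 0\leq t<\min\{T,c_0r^2\}\,.
$$
\end{teo}

\begin{proof}
By scaling, assume $r=1$. Fix $p\in(n,n+1)$ with $1+(p-n)\rho\geq0$, and fix a smooth compactly supported map $\phi=(\phi^0,\dots,\phi^n):B_1\to\RR^{n+1}$ such that $\int\phi^0\,d\phi^1\wedge\dots\wedge d\phi^n=1$. Orient $M$ so that $\Phi$ preserves the orientation. Let $u:M\times[0,T)\to\RR^{n+1}$ solve
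$$
\partial_tu=\Delta_{g(t)}u\,,
$$
with initial value $\phi\circ\Phi^{-1}$ extended by zero. In this proof $C$ depends only on $n$ and $\rho$. By the maximum principle, $|u|\leq C$.

As for the Ricci flow, the Ricci term in Bochner's formula cancels against the variation of the metric, leaving
$$
\partial_t|du|^2=\Delta|du|^2-2|\nabla^2u|^2-2\rho\RRR|du|^2\,.
$$
Since $\int|du|^{p-2}\Delta|du|^2\leq0$, by (F2) we get
$$
\frac{d}{dt}\int_M|du|^p\leq-p\int_M|du|^{p-2}|\nabla^2u|^2-\big(1+(p-n)\rho\big)\int_M\RRR|du|^p\,.
$$
The last term is nonpositive by the choice of $p$. Moreover, an integration by parts gives
$$
\int_M|du|^{p+2}\leq C\int_M|du|^p|\nabla^2u|\leq C\Big(\int_M|du|^{p+2}\Big)^{1/2}\Big(\int_M|du|^{p-2}|\nabla^2u|^2\Big)^{1/2}.
$$
Therefore, for every $t<T$,
\begin{equation}\label{energy}
\int_M|du|^p\,dV_{g(t)}+\int_0^t\!\!\int_M\big(|du|^{p-2}|\nabla^2u|^2+|du|^{p+2}\big)\leq C\,.
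\end{equation}

Now consider the algebraic volume enclosed by the map $u(\cdot,t)$,
$$
D(t)=\int_Mu^0\,du^1\wedge\dots\wedge du^n\,,\qquad D(0)=1\,.
$$
By Stokes' theorem,
$$
|D'(t)|=\Big|\sum_{i=0}^n(-1)^i\int_M\Delta u^i\,du^0\wedge\dots\wedge\widehat{du^i}\wedge\dots\wedge du^n\Big|\leq C\int_M|\nabla^2u|\,|du|^n\,.
$$
We have $2n+2-p=(p-n)p+(n+1-p)(p+2)$. Thus the inequalities of Cauchy--Schwarz and H\"older, together with~\eqref{energy}, yield
$$
|D(t)-1|^2\leq C\int_0^t\!\!\int_M|du|^{2n+2-p}\leq C\Big(\int_0^t\!\!\int_M|du|^p\Big)^{p-n}\leq Ct^{p-n}\,.
$$
Hence $D(t)\geq1/2$ for $t<\min\{T,c_0\}$, if $c_0$ is small. For such $t$,
$$
\frac12\leq C\int_M|du|^n\leq C\,\Vol(M,g(t))^{1-n/p}\,,
$$
and the theorem follows after decreasing $c_0$.
\end{proof}

\section{Singularities with positive volume}\label{secneg}

In this section we prove the following result.

\begin{teo}\label{negative}
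For every $\rho<0$ there is a metric of positive Ricci curvature on $\SS^3$ whose RB flow has a finite maximal time $T$ and satisfies
$$
\lim_{t\to T}\Vol(\SS^3,g(t))>0\,.
$$
In particular, it does not become round.
\end{teo}

From now until the end of the section $n=3$ and $\rho<0$, so $a=1-4\rho>1$. The round cylinder evolves as
$$
g_\cyl(t)=(1-t/T_0)\,g_{\SS^2}+(1-t/T_0)^{-4\rho T_0}\,dz^2\,,\qquad T_0=\frac1{1+a}\,.
$$
Let $\Sigma$ be a two--sphere which stays totally geodesic along a solution, with unit normal $\nu$ and Gauss curvature $K_\Sigma$. The Gauss equation is $\RRR=2K_\Sigma+2\Ric(\nu,\nu)$. As in Hamilton's computation for the Ricci flow~\cite{H3}, the Gauss--Bonnet theorem shows that the area of $\Sigma$ satisfies
\begin{equation}\label{area}
\frac{d}{dt}|\Sigma|=-\int_\Sigma\big(\RRR-\Ric(\nu,\nu)-2\rho\RRR\big)=-4\pi-\frac a2\int_\Sigma\RRR\,.
\end{equation}

\subsection{Non--round cylinders}\ \\
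Let $x\in[-1,1]$ and $\vartheta$ be the height and the longitude on the unit sphere. For $0\leq b\leq1/8$ set
$$
\gamma_b=\frac{dx^2}{\Theta}+\Theta\,d\vartheta^2\,,\qquad\Theta=(1-x^2)+b(1-x^2)^2\,.
$$
These are smooth metrics on $\SS^2$, depending smoothly on $b$ and invariant under the antipodal map, and $\gamma_0=g_{\SS^2}$. They all have the same area form, and their Gauss curvature is $1+b(2-6x^2)\geq1/2$.

\begin{prop}\label{cylinders}
There is $b_0\in(0,1/8]$ such that, for $0\leq b\leq b_0$, the RB flow on $\SS^2\times\RR$ has a solution
$$
\gamma_b(t)+e^{2\varphi_b(t)}dz^2\,,\qquad t\in[0,T_b)\,,
$$
independent of $z$ and with initial value $\gamma_b+dz^2$, such that $T_b>T_0$ whenever $b>0$. These solutions depend smoothly on $(b,t)\in[0,b_0]\times[0,T_0)$.
\end{prop}

\begin{proof}
For a metric $\gamma+e^{2\varphi}dz^2$ independent of $z$ we have $\RRR=2K_\gamma-2\Delta\varphi-2|d\varphi|^2$, and~\eqref{flow} is the following system on $\SS^2$:
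\begin{equation}\label{warp}
\begin{cases}
\partial_t\gamma=-2K_\gamma\gamma+2\nabla^2\varphi+2\,d\varphi\otimes d\varphi+2\rho\RRR\gamma\,,\\
\partial_t\varphi=\Delta\varphi+|d\varphi|^2+\rho\RRR\,.
\end{cases}
\end{equation}
We first show that for small $b$ a solution exists until the area of $\gamma$ tends to zero. Let $W^l=\gamma^{ij}(\Gamma_{ij}^l(\gamma)-\Gamma_{ij}^l(\gamma_0))$ be DeTurck's vector field, and let a bar denote the mean value with respect to $\gamma_0$. Consider the normalized system
\begin{equation}\label{norm}
\begin{cases}
\partial_{\tilde t}\gamma=-2K_\gamma\gamma+\mathcal L_W\gamma+2\,d\varphi\otimes d\varphi+2(\rho\RRR+\lambda_1)\gamma\,,\\
\partial_{\tilde t}\varphi=\Delta\varphi+W\varphi+\rho\RRR+\lambda_2\,,
\end{cases}
\end{equation}
where $\lambda_1=(1-2\rho)(4\pi/|\SS^2|_\gamma)^2$ and $\lambda_2=-2\rho-\bar\varphi$. We restrict it to antipodally invariant pairs. The pair $(\gamma_0,0)$ is an equilibrium.

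Write a variation of $\gamma_0$ as $2u\gamma_0+h$, with $h$ traceless. The linearization of $-2K_\gamma\gamma+\mathcal L_W\gamma$ is the Lichnerowicz Laplacian, whose value on this variation is $2\Delta u\,\gamma_0+\Delta h-4h$. So the linearization of~\eqref{norm} is
\begin{align*}
\partial_{\tilde t}h&=\Delta h-2h\,,\\
\partial_{\tilde t}u&=(\Delta+2)u+\rho\dot\RRR-4(1-2\rho)\bar u\,,\\
\partial_{\tilde t}\varphi&=\Delta\varphi+\rho\dot\RRR-\bar\varphi\,,
\end{align*}
with $\dot\RRR=-2(\Delta+2)u-2\Delta\varphi+\nabla^i\nabla^jh_{ij}$. The principal symbol has eigenvalues $|\xi|^2$ and $a|\xi|^2$. Hence this operator is sectorial, with compact resolvent, on the little H\"older spaces.

We check that its spectrum lies in the open left half--plane. An eigenvector with $h\neq0$ has a real eigenvalue not larger than $-2$. If $h=0$, we decompose $u$ and $\varphi$ into spherical harmonics, which have even degree by antipodal invariance. On the constants the eigenvalues are $-2(1-2\rho)$ and $-1$. On the eigenspace $-\Delta=\lambda\geq6$ the operator is the matrix
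$$
\begin{pmatrix}-(1-2\rho)(\lambda-2)&2\rho\lambda\\ 2\rho(\lambda-2)&-(1-2\rho)\lambda\end{pmatrix},
$$
which has negative trace and determinant $a\lambda(\lambda-2)>0$.

The principle of linearized stability~\cite[Theorem~9.1.2]{Lu} now states that the solutions of~\eqref{norm} starting close to $(\gamma_0,0)$ exist for all $\tilde t\geq0$ and converge exponentially to $(\gamma_0,0)$ in $C^{2,\alpha}$. This applies to the data $(\gamma_b,0)$ with $b\leq b_0$, if $b_0$ is small. By parabolic regularity, the solutions are smooth and depend smoothly on $b$. Set
$$
c(\tilde t)=\exp\Big(-2\int_0^{\tilde t}\lambda_1\Big)\,,\qquad t=\int_0^{\tilde t}c\,.
$$
The pull--back of $\big(c\gamma,\ \varphi-\int_0^{\tilde t}\lambda_2\big)$ by the flow of $\nabla\varphi-W$, in the time $\tilde t$, solves~\eqref{warp}. Since $\lambda_1\to1-2\rho>0$, this solution is defined on a finite interval $[0,T_b)$, and its area tends to zero as $t\to T_b$.

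The slices $\{z=\mathrm{const}\}$ are totally geodesic, and on them $\int\RRR=8\pi-2\int|d\varphi|^2$. Integrating~\eqref{area} over $[0,T_b)$, we obtain
\begin{equation}\label{life}
\frac{T_b}{T_0}=1+\frac{a}{4\pi}\int_0^{T_b}\!\!\int_{\SS^2}|d\varphi|^2\,.
\end{equation}
At $t=0$ we have $\partial_t\varphi=2\rho K_{\gamma_b}$, which is not constant if $b>0$. Hence the last integral is positive.
\end{proof}

\subsection{Round caps}\ \\
Fix a smooth concave function $\omega:[0,\infty)\to[0,\pi/2]$ which vanishes at $0$, is linear near $0$, has $\omega'>0$ on $[0,s_0)$ and equals $\pi/2$ on $[s_0,\infty)$. Let $\psi_0(s)=\int_0^s\cos\omega$, and rescale $s$ so that $\psi_0=1$ on $[s_0,\infty)$. For $\ell>s_0$,
$$
g^\ell(0)=dz^2+\psi_0(\ell-|z|)^2g_{\SS^2}\,,\qquad|z|\leq\ell\,,
$$
is a smooth metric on $\SS^3$, a cylinder closed by two caps. Its curvatures are $K=\omega'\sin\omega/\psi_0$ and $L=\sin^2\omega/\psi_0^2>0$. Since $\sin\omega=\int_0^s\omega'\cos\omega\geq\omega'\psi_0$, we have $0\leq K\leq L$. Let $g^\ell(t)$ be its RB flow.

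\begin{prop}\label{caps}
Let $0<t_0<T_0$. For large $\ell$, the solution $g^\ell(t)$ exists on $[0,t_0]$. On this interval it is uniformly equivalent to $g^\ell(0)$ and each of its space--time derivatives is bounded with respect to $g^\ell(0)$, with constants independent of $\ell$. Moreover, $g^\ell\to g_\cyl$ smoothly on $\{|z|\leq2\}\times[0,t_0]$ as $\ell\to\infty$.
\end{prop}

\begin{proof}
We use the notation~\eqref{const}. Here $m=2$, $k=\frac{1+a}{2a}\in(\frac12,1)$ and $2k\tau=t/T_0$. Fix $x_1$ with $t_0/T_0<x_1<1$. Let $t_\ell\leq t_0$ be the largest time such that, on $[0,t_\ell)$, the solution exists and satisfies $\psi^2>x_1-2k\tau$ on the equator $\{z=0\}$. We work on $[0,t_\ell)$, with constants independent of $\ell$.

\smallskip
\emph{Step 1: the curvature is bounded.} By (F3) and Lemma~\ref{evol}, $4K+2L>0$ and $K\leq L$. Hence $L>0$, $|v|\leq1$ and $|K|\leq L$, and it is enough to bound $L$.

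By~\eqref{eqv} and the strong maximum principle, $v>0$ on $\{z<0\}$ for $t>0$. Thus on this half we can use $x=\psi^2$ as a coordinate in the region $0\leq x\leq x_1-2k\tau$, and this is also true at $t=0$. Let $w=v^2$. At fixed $x$, equations~\eqref{rot} and~\eqref{eqv} give
$$
w_\tau=4xww_{xx}+2ww_x-2xw_x^2+2k(1-w)w_x+\frac{2w(1-w)}{x}\,.
$$
The function $Y=w/L$ is positive. It is smooth in $(x,\tau)$ up to $x=0$, being a smooth rotationally invariant function near the pole. Substituting $w=Y/(x+Y)$, we find
\begin{align}\label{eqY}
Y_\tau-2kY_x={}&4xwY_{xx}+(12w-2-2k)wY_x-2(1-w)(1+3w)Y_x^2\\
&+6w^2+2(1-k)w\,.\nonumber
\end{align}
Let $\zeta=\delta e^{-\tau}(x_1-2k\tau-x)^2$, where $0<\delta\leq(1-k)/9<1/18$ is so small that $Y>\zeta$ at $\tau=0$. We have
$$
\zeta_\tau-2k\zeta_x=-\zeta\,,\qquad|\zeta_x|\leq2\delta\,,\qquad\zeta_x^2\leq4\delta\zeta\,,\qquad\zeta_{xx}>0\,.
$$
Suppose that $Y=\zeta$ for a first time, at some point. There $\zeta>0$ and $Y_\tau\leq\zeta_\tau<0$. If the point is $x=0$, then $w=1$ and $Y_x\geq\zeta_x$, so~\eqref{eqY} gives $Y_\tau=10Y_x+8-2k>0$, a contradiction. Otherwise $Y_x=\zeta_x$ and $Y_{xx}>0$. Since $|12w-2-2k|\leq9$ and $(1-w)(1+3w)\leq4/3$, equation~\eqref{eqY} gives
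$$
-\zeta\geq\big(2(1-k)-18\delta\big)w-\tfrac{32}{3}\delta\zeta>-\zeta\,,
$$
again a contradiction.

Hence $Y>\zeta$, which bounds $L\leq1/\zeta$ where $\psi^2\leq\frac12(x_1-t_0/T_0)$. Elsewhere we use $L\leq\psi^{-2}$.

\smallskip
\emph{Step 2: higher derivatives.} The metrics are locally conformally flat, so $\Ric-\frac14\RRR g$ is a Codazzi tensor. Taking the divergence of the Codazzi equation, we get $4\Delta\Ric=\nabla^2\RRR+\Delta\RRR\,g+\Ric*\Ric$. Hence~\eqref{evric} becomes
$$
\partial_t\Ric=a\Delta\Ric+\Ric*\Ric\,.
$$
The variation of the Christoffel symbols is linear in $\nabla\Ric$, so
$$
\partial_t|\nabla^j\Ric|^2\leq a\Delta|\nabla^j\Ric|^2+C_j\sum_{i=0}^j|\nabla^i\Ric|\,|\nabla^{j-i}\Ric|\,|\nabla^j\Ric|\,.
$$
The initial values are bounded independently of $\ell$. By induction on $j$ and the maximum principle, all the $|\nabla^j\Ric|$ are bounded. Integrating~\eqref{flow} in time gives the stated bounds for $g^\ell$ on $[0,t_\ell)$.

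\smallskip
\emph{Step 3: the middle part.} By Step 2, equation~\eqref{eqv} is a linear parabolic equation for $v$ in the variables $(z,t)$, with bounded coefficients. We have $|v|\leq1$, and initially $v=0$ for $|z|\leq\ell-s_0$. By comparison,
$$
|v|\leq2e^{s_0-\ell+Ct}\cosh z\,.
$$
Thus, by interpolation, $v$ and all its derivatives in $z$ tend to zero uniformly on $\{|z|\leq2\}\times[0,t_\ell)$. On this set $K\to0$ and $\psi^2L\to1$, together with their derivatives in $z$, and integrating~\eqref{rot} shows that $g^\ell-g_\cyl\to0$ smoothly. In particular $\psi^2=1-2k\tau+o(1)$ on the equator. By (F4) the solution extends beyond $t_\ell$. Since $x_1<1$, we conclude that $t_\ell=t_0$ for large $\ell$.
\end{proof}

\subsection{Approximate solutions}\ \\
We need the following form of continuous dependence, with constants that do not depend on the diameter.

\begin{lemma}\label{shadow}
Let $\bar g_N(t)$, $t\in[0,t_0]$, be a sequence of smooth families of metrics on $\SS^3$. Assume that, with constants independent of $N$,
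\begin{itemize}
\item[(i)] the injectivity radius of $\bar g_N(0)$ is bounded below, and its curvature is bounded together with each covariant derivative;
\item[(ii)] $\bar g_N(t)$ is uniformly equivalent to $\bar g_N(0)$, and each of its space--time derivatives is bounded with respect to $\bar g_N(0)$.
\end{itemize}
Assume also that $E_N=\partial_t\bar g_N+2(\Ric_{\bar g_N}-\rho\RRR_{\bar g_N}\bar g_N)$ tends to zero uniformly. Then for large $N$ the RB flow starting from $\bar g_N(0)$ exists on $[0,t_0]$ and equals $\Psi_t^*(\bar g_N(t)+h_N(t))$, where $h_N\to0$ uniformly. The diffeomorphisms $\Psi_t$ commute with every common isometry of the metrics $\bar g_N(t)$.
\end{lemma}

\begin{proof}
Add to~\eqref{flow} the term $\mathcal L_Wg$, where $W$ is DeTurck's vector field of $g$ relative to $\bar g_N(t)$. For $h=g-\bar g_N$ we get
\begin{equation}\label{deturck}
\partial_th-\mathcal Ph=Q(h)-E_N\,,\qquad h(0)=0\,.
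\end{equation}
Here $\mathcal P$ is linear, and its principal symbol has eigenvalues $|\xi|^2$ and $a|\xi|^2$, see the proof of~\cite[Theorem~2.1]{RB}. In the parabolic H\"older norms, small $h$ and $h'$ satisfy
$$
\|Q(h)-Q(h')\|_\alpha\leq C\big(\|h\|_{2+\alpha}+\|h'\|_{2+\alpha}\big)\|h-h'\|_{2+\alpha}\,,\qquad Q(0)=0\,.
$$
By (i) and (ii), in charts of a fixed size $\partial_t-\mathcal P$ is uniformly parabolic in the sense of Petrovskii, with uniformly smooth coefficients. Take the supremum over the charts of the local Schauder estimates for such systems~\cite[Chapter~VII]{LSU}. For $h(0)=0$ this gives
$$
\|h\|_{2+\alpha;[0,t]}\leq C\Big(\|\partial_th-\mathcal Ph\|_{\alpha;[0,t]}+\sup_{\SS^3\times[0,t]}|h|\Big)\,,
$$
with $C$ independent of $N$ and of $t\leq t_0$. The last term is at most $\int_0^t\|h\|_{2+\alpha;[0,t']}\,dt'$, so Gronwall's lemma removes it. Thus the inverse of $\partial_t-\mathcal P$, with zero initial data, is bounded independently of $N$.

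By interpolation $\|E_N\|_\alpha\to0$. For large $N$, the contraction principle gives a unique small solution $h_N$ of~\eqref{deturck}, and $\|h_N\|_{2+\alpha}\leq C\|E_N\|_\alpha$. It is smooth by parabolic regularity, and invariant under the common isometries by uniqueness. We take for $\Psi_t$ the flow of $-W$.
\end{proof}

\subsection{The initial metrics}\ \\
We now build long tubes of positive Ricci curvature whose cross sections run through the metrics $\gamma_b$. The idea of varying the cross section slowly, keeping its volume form fixed, is the one used for cones by Colding and Naber~\cite{CN}. Here the loss of area along the whole tube must also tend to zero, and we obtain this by a logarithmic choice of the parameter.

For large $N$, let $Z=e^{2N}$, $Z_1=Z-1$ and
$$
\theta(z)=-\frac1N\log\Big(1-\frac{z^2}{Z^2}\Big)\,,\qquad|z|\leq Z_1\,.
$$
Then $0\leq\theta\leq2$, and $\theta>1$ for $|z|\geq Z_1-N$. From $N\theta'=(Z-z)^{-1}-(Z+z)^{-1}$ we get
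\begin{equation}\label{theta}
|\theta^{(j)}|\leq C_j/N\quad(j\geq1)\,,\qquad\theta''>N\theta'^2\,.
\end{equation}
Fix a smooth function $\beta:[0,2]\to[0,b_0]$ with $\beta(0)=0$, $\beta=b_0$ on $[\frac13,\frac23]$ and $\beta=0$ on $[1,2]$. We set $b(z)=\beta(\theta(z))$.

Let $\phi=1-\theta/\sqrt N$ for $|z|\leq Z_1-s_0/2$. We extend it to an even concave function on $[-Z_1,Z_1]$, affine near the endpoints, by multiplying its second derivative by a fixed cutoff function of $Z_1-|z|$. As $N\to\infty$, $\phi-1$ tends to zero uniformly, with all its derivatives. Define
$$
F(z)=\phi(z)+\phi(Z_1)\big[\psi_0\big(\kappa(Z_1-|z|)\big)-1\big]\,,\qquad\kappa=\frac{1+\phi'(Z_1)}{\phi(Z_1)}\to1\,,
$$
and
$$
g_N=dz^2+F(z)^2\gamma_{b(z)}\,.
$$

\begin{lemma}\label{initial}
For large $N$, $g_N$ is a smooth metric of positive Ricci curvature on $\SS^3$.
\end{lemma}

\begin{proof}
Near the endpoints, in terms of $s=Z_1-|z|$, we have $F=-\phi'(Z_1)s+\phi(Z_1)\psi_0(\kappa s)$. This is an odd function of $s$, with first derivative $1$ and negative third derivative at $s=0$. So $g_N$ is smooth and positively curved at the poles.

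Next, $F''<0$ on $(-Z_1,Z_1)$, because $\psi_0''<0$ on $(0,s_0)$. Hence $F>0$ and $|F'|<1$ there. In the region $|z|\geq Z_1-N$ the cross sections are round, and it follows that $K>0$ and $L>0$.

In the region $|z|\leq Z_1-N$ we have $F=\phi$. The shape operator of the slices is $(\phi'/\phi)\mathrm{Id}+\theta'\Xi$, where $\Xi=\frac12\gamma_{\beta(\theta)}^{-1}\partial_\theta\gamma_{\beta(\theta)}$. The tensor $\Xi$ is traceless, since the area form is fixed, and it is bounded with its derivatives in $\theta$ and along $\SS^2$. For a unit vector $X$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
$$
\Ric(\partial_z,\partial_z)=-\frac{2\phi''}{\phi}-\theta'^2\,\mathrm{tr}\,\Xi^2\,,\qquad|\Ric(\partial_z,X)|\leq C|\theta'|\,,\qquad\Ric(X,X)\geq\frac12-o(1)\,.
$$
By~\eqref{theta}, $-\phi''>\sqrt N\theta'^2$. Hence $\Ric(\partial_z,\partial_z)>\sqrt N\theta'^2$ for large $N$, and the Ricci tensor is positive definite.
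\end{proof}

\subsection{Proof of Theorem~\ref{negative}}\ \\
Since $T_{b_0}>T_0$, the metrics $\gamma_{b_0}(t)+e^{2\varphi_{b_0}(t)}dz^2$ with $t\in[0,T_0]$ form a compact smooth family. Hence there is $r>0$ such that $\SS^2\times(0,1)$ contains an $r$--ball for each of them, and also for every metric sufficiently $C^0$--close to one of them. With $c_0$ as in Theorem~\ref{volume}, we fix $t_0\in(0,T_0)$ such that
\begin{equation}\label{choice}
1-t_0/T_0<c_0r^2\,.
\end{equation}
Both $r$ and $t_0$ are independent of $N$.

We define an approximate solution $\hat g_N(t)$ for $t\in[0,t_0]$. For $|z|\leq Z_1-N$ we set
$$
\hat g_N(t)=\gamma_{b(z)}(t)+e^{2\varphi_{b(z)}(t)}dz^2\,,
$$
which equals $g_\cyl(t)$ near $|z|=Z_1-N$. On each of the two remaining pieces we use the coordinate $z'=|z|-Z_1+N\in[0,N]$. There we take one half of the solution $g^\ell(t)$ of Proposition~\ref{caps}, with $\ell=N$, and interpolate between $g_\cyl(t)$ and $g^\ell(t)$ on $0\leq z'\leq1$ by a fixed cutoff function.

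We have $\hat g_N(0)=dz^2+\psi_0(Z_1-|z|)^2\gamma_{b(z)}$. Hence $g_N-\hat g_N(0)$ tends to zero uniformly with all its derivatives; near the poles this follows from the formula for $F$ in the proof of Lemma~\ref{initial}. Set
$$
\bar g_N(t)=\hat g_N(t)+g_N-\hat g_N(0)\,.
$$
By Propositions~\ref{cylinders} and~\ref{caps}, these metrics satisfy conditions (i) and (ii) of Lemma~\ref{shadow}. The error $E_N$ has three sources: the derivatives of $b(z)$, the difference $g^\ell-g_\cyl$ on $0\leq z'\leq1$, and the term $g_N-\hat g_N(0)$. All three tend to zero with all their derivatives, so $E_N\to0$ and the lemma applies.

Let $g(t)$, $t\in[0,T)$, be the maximal RB flow starting from $g_N$, for large $N$. Then $T>t_0$, and $\RRR>0$ by Lemma~\ref{initial} and (F3). We look at $g(t_0)$ in two places.

First, by~\eqref{theta} the set $\{b(z)=b_0\}$ contains an interval of length $1$. Hence $(\SS^3,g(t_0))$ contains an $r$--ball, if $N$ is large.

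Second, the sphere $\Sigma=\{z=0\}$ is the fixed set of the isometry $z\mapsto-z$. It is therefore totally geodesic for all $t<T$, and it is preserved by $\Psi_t$. As $b(0)=0$, its area at time $t_0$ tends to $4\pi(1-t_0/T_0)$ when $N\to\infty$. By~\eqref{choice}, this area is less than $4\pi c_0r^2$ for large $N$.

Fix such an $N$. By~\eqref{area} the area of $\Sigma$ decreases at a rate of at least $4\pi$, so
$$
T<t_0+c_0r^2\,.
$$
Theorem~\ref{volume}, applied from time $t_0$, now gives $\Vol(\SS^3,g(t))\geq c_0r^3$ for all $t\in[t_0,T)$. The volume is decreasing by (F2), so it has a positive limit.

If $g(t)$ became round, then by (F4) the minimum of its sectional curvature would be unbounded above. By Bishop's inequality the volume would tend to zero, which is not the case. This proves Theorem~\ref{negative}, and with it Theorem~\ref{main}.\qed

\section{Shrinking solitons}\label{secsol}

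Following Catino and Mazzieri~\cite{CMaz}, a gradient shrinking $\rho$--Einstein soliton is a Riemannian manifold with a function $f$ such that
\begin{equation}\label{soliton}
\Ric-\rho\RRR g+\nabla^2f=\lambda g\,,\qquad\lambda>0\,.
\end{equation}
If it is complete with bounded curvature, then $\nabla f$ is complete and the soliton generates a self--similar ancient solution of~\eqref{flow}, see~\cite[Theorem~2.1]{CMM}.

\begin{teo}\label{solitons}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Let $0<\rho<\frac1{2(n-1)}$, and assume that $1-2(n-1)\rho\neq\frac{n-2}{d(d+n+1)}$ for all odd $d\geq1$. Then $\SS^n$ carries a rotationally symmetric gradient shrinking $\rho$--Einstein soliton which has positive curvature operator and is not Einstein.
\item[(ii)] Let $\rho<0$. Then $\RR\times\SS^{n-1}$ carries a complete gradient shrinking $\rho$--Einstein soliton with bounded curvature, positive scalar curvature, and a negative Ricci eigenvalue at every point.
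\end{itemize}
\end{teo}

For $n=3$, part (i) covers in particular all $\rho\in(0,1/5)$.

\subsection{The soliton system}\ \\
With the constants~\eqref{const}, consider the following system for functions of $\sigma\in\RR$:
\begin{equation}\label{ode}
\begin{cases}
v'=-q\,,\\
q'=\big(\chi+(3-m)v\big)q+(m-1)v(1-v^2)\,,\\
\chi'=2v\chi-B(q-1+v^2)\,,
\end{cases}
\qquad(v,q,\chi)(0)=(0,q_0,0)\,.
\end{equation}
The functions $v$ and $\chi$ are odd and $q$ is even, so we only study $\sigma\geq0$.

\begin{lemma}\label{build}
Let $q_0>-k$. Then $\psi^2=q+k(1-v^2)+v\chi$ is positive. The metric $g=\psi^2(d\sigma^2+g_{\SS^m})$ and the function $f$ defined by $f'=a\chi$ solve~\eqref{soliton} with $\lambda=a$, and $v$, $q$ have the same meaning as in Section~\ref{secrot}.
\end{lemma}

\begin{proof}
Let $G=q+k(1-v^2)+v\chi$. From~\eqref{ode} and $2k=B+m-1$ we get $G'=2vG$. So $G>0$ and $\psi'=v\psi$. With $ds=\psi\,d\sigma$, this gives $\psi_s=v$ and $-\psi v_s=q$. The radial and spherical eigenvalues of $\nabla^2f$ are
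$$
f_{ss}=\frac{a(\chi'-v\chi)}{\psi^2}=\frac{av\chi}{\psi^2}-aB(K-L)\qquad\text{and}\qquad\frac{vf_s}{\psi}=\frac{av\chi}{\psi^2}\,.
$$
Adding them to $a((B+1)K-\mu L)$ and $a(K+kL)$ respectively, we obtain $aG/\psi^2=a$ in both cases.
\end{proof}

We will use two more observations. First, a solution cannot blow up while $|v|\leq1$ and $q$ keeps its sign. Indeed, then $\int|q|\leq1$, so on bounded intervals the third equation bounds $\chi$, and then the second one bounds $q$.

Second, $q_0=0$ gives the cylinder $(v,q,\chi)=(0,0,B\sigma)$. As $q_0\to0$, we have $\chi\to B\sigma$ and $(-v/q_0,\,q/q_0)\to(H,H')$ locally uniformly, where
\begin{equation}\label{hermite}
H''=B\sigma H'-(m-1)H\,,\qquad H(0)=0\,,\quad H'(0)=1\,.
\end{equation}

\subsection{Compact solitons}

\begin{proof}[Proof of Theorem~\ref{solitons}\,(i)]
For $q_0>0$ the orbit enters the region $\Omega=\{-1<v<0,\ q>0\}$. It cannot reach the invariant line $\{v=-1,\,q=0\}$ in finite time. Let $\mathcal A$ be the set of $q_0>0$ whose orbit first leaves $\Omega$ through $\{v=-1,\,q>0\}$, and $\mathcal B$ the set of those whose orbit first leaves through $\{-1<v<0,\ q=0\}$. Both crossings are transversal, so $\mathcal A$ and $\mathcal B$ are open and disjoint.

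\smallskip
\emph{Step 1: if $q_0\notin\mathcal A\cup\mathcal B$, we get a soliton on $\SS^n$.} The orbit stays in $\Omega$ for all $\sigma>0$. Thus $v$ decreases to a limit $v_\infty\in[-1,0)$ and $q$ is integrable, and the third equation shows that $\chi$ is bounded. Then $q'\leq Cq$, which forces $q\to0$. Consequently $q'\to(m-1)v_\infty(1-v_\infty^2)$, so $v_\infty=-1$ and $\chi\to0$.

The orbit therefore converges to the equilibrium $p_*=(-1,0,0)$. With $\eta=v+1$, the linearization at $p_*$ is
$$
\eta'=-q\,,\qquad q'=(m-3)q-2(m-1)\eta\,,\qquad\chi'=-2\chi-B(q-2\eta)\,.
$$
It equals $-2\,\mathrm{Id}$ on the plane $q=2\eta$. Its third eigenvalue is $m-1$, with an eigenvector satisfying $q=-(m-1)\eta\neq0$.

The stable manifold of $p_*$ is an analytic surface, and on it the eigenvalues $(-2,-2)$ have no resonances. By Poincar\'e's theorem~\cite[Chapter~5]{Ar}, the flow on this surface is analytically conjugate to its linear part. So along our orbit $\eta$, $q$ and $\chi$ are analytic functions of $r^2$ vanishing at $0$, where $r=e^{-\sigma}$. The only orbits tangent to the $\chi$--axis are those on the invariant line. Hence $\eta/r^2$ and $q/r^2$ have positive limits.

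Since $(\log(\psi/r))'=\eta$ and $f'=a\chi$, the functions $\log(\psi/r)$ and $f$ are analytic in $r^2$. Therefore $g=(\psi/r)^2(dr^2+r^2g_{\SS^m})$ and $f$ extend smoothly to $r=0$, and by symmetry to the other pole. We have $K>0$ and $L>0$ everywhere, including the poles. On the equator $K/L=q_0$, so $g$ is not Einstein unless $q_0=1$.

\smallskip
\emph{Step 2: all large and all small $q_0$ belong to $\mathcal A$.} We use $y=-v\in[0,1)$ as a parameter along the orbit. Where $q\geq y$, the system gives
\begin{equation}\label{ineq}
\frac{dq}{dy}\geq\chi-m\,,\qquad\frac{d\chi}{dy}\geq-2\max\{\chi,0\}-B\,.
\end{equation}
If $q_0>B+m+1$, these inequalities yield $\chi\geq-B$ and $q>1$ until $y=1$. So $q_0\in\mathcal A$.

Suppose next that, before leaving $\Omega$, the orbit reaches a point where
\begin{equation}\label{escape}
q>y\,,\qquad\chi>e^2(B+m+1)\,.
\end{equation}
As long as $q\geq y$, inequalities~\eqref{ineq} give $\chi\geq m+1$ and $dq/dy\geq1$. Hence $q-y$ is nondecreasing, and again $q_0\in\mathcal A$.

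Since $B>m-1$, all the Taylor coefficients of the solution of~\eqref{hermite} are nonnegative. Thus $H\leq\sigma H'$, so $H''\geq2\mu\sigma H'$ and $H'\geq e^{\mu\sigma^2}$. In particular $H$ grows faster than $e^\sigma$, and $H'>H$ at arbitrarily large values of $\sigma$. It follows that~\eqref{escape} is reached for all small $q_0$.

\smallskip
\emph{Step 3: $\mathcal B$ is not empty.} The value $q_0=1$ gives the round sphere
$$
v=-\tanh\sigma\,,\qquad q=1-v^2\,,\qquad\chi=0\,,
$$
which lies on the stable manifold of $p_*$. Let $\dot e$ and $\dot\chi$ be the derivatives of $e=q-1+v^2$ and $\chi$ with respect to $q_0$, at $q_0=1$. Since $e'=-(m-1)ve+\chi q$, they satisfy
$$
\dot e'=-(m-1)v\dot e+(1-v^2)\dot\chi\,,\qquad\dot\chi'=2v\dot\chi-B\dot e\,,\qquad\dot e(0)=1\,,\quad\dot\chi(0)=0\,.
$$
Write $\dot\chi=(1-v^2)h(v)$. Then $B\dot e=(1-v^2)^2h_v$, and $h$ is a nonzero odd solution of
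$$
(1-v^2)h_{vv}-(m+3)vh_v+Bh=0\,,\qquad-1<v<1\,.
$$
Suppose that the line of initial data is tangent to the stable manifold at $q_0=1$. Then $\dot\chi=O(e^{-2\sigma})$, so $h$ is bounded. Hence $h$ defines an odd zonal eigenfunction of the Laplacian on $\SS^{m+3}$, and $B=d(d+n+1)$ for some odd $d$. As $B=(n-2)/a$, this is excluded by the hypothesis.

So the line crosses the stable manifold transversally. For $q_0$ close to $1$ on one of the two sides, the orbit then follows the branch of the unstable manifold of $p_*$ on which $q<0$, and so it leaves $\Omega$. Such a $q_0$ is not in $\mathcal A$, because the region $\{v<-1,\ q>0\}$ is forward invariant. Thus $q_0\in\mathcal B$.

\smallskip
By Steps 2 and 3, one of the intervals $(0,1)$ and $(1,\infty)$ meets both $\mathcal A$ and $\mathcal B$. Being connected, it contains a point of neither set, and Step 1 concludes the proof.
\end{proof}

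\subsection{Solitons with two ends}

\begin{proof}[Proof of Theorem~\ref{solitons}\,(ii)]
Now $\mu<0$, and $k>\frac{m-1}2$. For $q_0\in[-\frac{m-1}2,0)$ the orbit enters the region $\Omega'=\{0<v<1,\ q<0\}$, and $\chi>0$ while it stays there. As before, let $\mathcal A'$ and $\mathcal B'$ be the sets of $q_0$ whose orbit first leaves $\Omega'$ through $v=1$ and through $q=0$, respectively. They are relatively open and disjoint.

The function $S=2q+(m-1)(1-v^2)=\psi^2\RRR/m$ satisfies
$$
S'=2vS+2\chi q\,.
$$
If $S\leq0$ at some time before the exit, then $S$ is afterwards negative and decreasing. Since $2q\leq S$, the orbit must then reach $v=1$. In particular, $-\frac{m-1}2\in\mathcal A'$.

Differentiating~\eqref{hermite}, we get $(e^{-B\sigma^2/2}H'')'=2\mu e^{-B\sigma^2/2}H'$, with $H''(0)=0$. If $H'$ were nonnegative on $[0,\infty)$, then $H''$ would be bounded above by a negative constant for $\sigma\geq1$, which is absurd. So $H'$ changes sign, and all $q_0$ close to $0$ belong to $\mathcal B'$.

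By connectedness, some orbit stays in $\Omega'$ for all $\sigma>0$, and along it $S>0$. The soliton given by Lemma~\ref{build} has $\psi\geq\psi(0)$, so it is complete. It satisfies $\RRR>0$ and
$$
-\tfrac{m-1}{2}L<K<0<L\leq\psi(0)^{-2}\,.
$$
Hence its curvature is bounded and $\Ric(\partial_s,\partial_s)=mK<0$ everywhere.
\end{proof}

\end{document}
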